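\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}[section]

\title{A Short Proof that $6$-Strong Split Digraphs are $2$-Linked}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is {\bf $2$-linked} if it has disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$ whenever these four vertices are distinct. It is a {\bf split digraph} if its vertices can be partitioned into an independent set and a set of pairwise adjacent vertices. Chen, Bang-Jensen, Yan and Zhou proved that every $6$-strong split digraph is $2$-linked. We give a short counting proof of this theorem which relies only on Menger's theorem. The same proof applies to every digraph whose underlying graph has no induced $2K_2$, so it also covers semicomplete multipartite digraphs.
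\end{abstract}

\section{Introduction}

A digraph on more than $k$ vertices is {\bf $k$-strong} if it remains strongly connected whenever fewer than $k$ vertices are removed. It is {\bf $2$-linked} if, for all distinct vertices $s_1,t_1,s_2,t_2$, some $(s_1,t_1)$-path is disjoint from some $(s_2,t_2)$-path. For undirected graphs, $6$-connectivity forces the analogous property (see \cite{Seymour,Thomassen80}). For digraphs, Thomassen \cite{Thomassen91} showed that no degree of strong connectivity is enough. Positive results therefore need assumptions on the digraph. A basic one concerns {\bf semicomplete} digraphs, in which any two vertices are adjacent.

\begin{theorem}[Bang-Jensen \cite{BJ}]\label{thm:semicomplete}
All $5$-strong semicomplete digraphs are $2$-linked.
\end{theorem}

In a {\bf split digraph} $D=(V_1,V_2;A)$, the vertex set is partitioned into an independent set $V_1$ and a set $V_2$ inducing a semicomplete digraph. The following theorem answered a question of Bang-Jensen and Wang \cite{BW}. The purpose of this paper is to give a simpler proof of it.

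\begin{theorem}[Chen, Bang-Jensen, Yan and Zhou \cite{CBYZ}]\label{thm:main}
All $6$-strong split digraphs are $2$-linked.
\end{theorem}

The only earlier proof known to us is the one in \cite{CBYZ}, which passes through a statement about local connectivities.

\begin{theorem}[\cite{CBYZ}]\label{thm:34}
Let $s_1,t_1,s_2,t_2$ be distinct vertices of a split digraph $D$. Suppose that there are three internally disjoint $(s_1,t_1)$-paths in $D-\{s_2,t_2\}$ and four internally disjoint $(s_2,t_2)$-paths in $D-\{s_1,t_1\}$. Then some $(s_1,t_1)$-path of $D$ is disjoint from some $(s_2,t_2)$-path.
\end{theorem}

That proof compares the beginning of one $(s_1,t_1)$-path with the end of another. One orientation of the arc between them gives the linkage. The other gives only an auxiliary path, and the remaining work consists of determining a further path vertex by vertex.

We compare instead the beginning of an $(s_1,t_1)$-path with the beginning of an $(s_2,t_2)$-path. The two orientations are then symmetric, and a count shows that for some pair of paths both give the linkage. There is no auxiliary path, no minimality assumption, and no need to decide which vertices lie in $V_1$ or $V_2$.

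Only one property of split digraphs is used. Call a digraph {\bf $2K_2$-free} if, for any two arcs without a common vertex, an end of the first is adjacent to an end of the second. Split digraphs are $2K_2$-free, since every arc has an end in $V_2$ (cf.\ \cite{FH}). So are {\bf semicomplete multipartite} digraphs, those whose underlying graph is complete multipartite, since no vertex lies in the same part as both ends of an arc.

\begin{theorem}\label{thm:44}
Let $s_1,t_1,s_2,t_2$ be distinct vertices of a $2K_2$-free digraph $D$. Suppose that, for both $i=1$ and $i=2$, there are four internally disjoint $(s_i,t_i)$-paths in $D-\{s_{3-i},t_{3-i}\}$. Then some $(s_1,t_1)$-path of $D$ is disjoint from some $(s_2,t_2)$-path.
\end{theorem}

Removing two vertices from a $6$-strong digraph leaves a $4$-strong digraph. Hence Menger's theorem (Theorem \ref{thm:menger}) supplies the paths required in Theorem \ref{thm:44}, and we obtain the following.

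\begin{corollary}\label{cor}
All $6$-strong $2K_2$-free digraphs are $2$-linked.
\end{corollary}

Corollary \ref{cor} contains Theorem \ref{thm:main}. It also contains the corresponding result for semicomplete multipartite digraphs, which has a separate proof in \cite[Theorem 1.7]{CBYZ}.

Section \ref{sec:prelim} fixes the notation and proves one lemma. Section \ref{sec:44} proves Theorem \ref{thm:44}, and with it Theorem \ref{thm:main}. Theorem \ref{thm:34} is not needed for this, but it assumes one path fewer, so Section \ref{sec:34} uses the same lemma to shorten its original proof. Section \ref{sec:remarks} contains remarks and open problems.

\section{Terminology and Preliminaries}\label{sec:prelim}

We follow \cite{BG} for standard notions and write $[n]=\{1,\dots,n\}$. Digraphs are finite and have no loops or parallel arcs. Paths and walks are directed, and ``disjoint'' means vertex-disjoint. If $uv$ is an arc, then $u$ {\bf dominates} $v$, written $u\to v$. A vertex $u$ {\bf reaches} $v$ if there is a $(u,v)$-path, possibly of length zero. The subpath of $P$ from $u$ to $v$ is $P[u,v]$, and a round bracket means that the corresponding end is omitted. We write $D-P$ for $D-V(P)$.

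\begin{theorem}[Menger \cite{Menger}]\label{thm:menger}
If $s,t$ are distinct vertices of a $k$-strong digraph, then there are $k$ internally disjoint $(s,t)$-paths.
\end{theorem}

Fix a digraph $D$ and distinct vertices $s_1,t_1,s_2,t_2$. As in \cite{CBYZ}, the tuple $(D,s_1,t_1,s_2,t_2)$ is {\bf good} if some $(s_1,t_1)$-path is disjoint from some $(s_2,t_2)$-path. A walk contains a path with the same ends, so if the tuple is not good, then
\begin{equation}\label{eq:meet}
\text{every $(s_1,t_1)$-walk meets every $(s_2,t_2)$-walk.}
\end{equation}

\begin{definition}
A path is of {\bf type $i$} if it is an $(s_i,t_i)$-path in $D-\{s_{3-i},t_{3-i}\}$. The {\bf front} $F(P)$ of a path $P$ with at least two internal vertices is the set of its first two internal vertices. In a set $\mathcal P$ of internally disjoint paths of type $i$, a member $P$ is a {\bf leader} if, for every other member $R$ of $\mathcal P$, both vertices of $F(P)$ reach $t_i$ in $D-R$.
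\end{definition}

The next lemma holds in every digraph. The device of following a path from its last vertex on the other system of paths goes back to the proof of Theorem \ref{thm:semicomplete} (see \cite{BJ,BG}), and part (ii) recasts the pigeonhole step that opens \cite[Section 3]{CBYZ}.

\begin{lemma}\label{lem}
Suppose that \eqref{eq:meet} holds and that $Q_1,\dots,Q_4$ are internally disjoint paths of type $2$. Then
\begin{itemize}
\item[\rm(i)] every path of type $1$ has at least four internal vertices;
\item[\rm(ii)] every set $\mathcal P$ of two or three internally disjoint paths of type $1$ has a leader.
\end{itemize}
The same holds with the two types exchanged.
\end{lemma}

\begin{proof}
A path of type $1$ meets each $Q_j$ in a vertex internal to both paths, which gives (i).

At most three vertices are successors of $s_1$ on members of $\mathcal P$, so some $Q_j$ contains none of them. Let $w$ be the last vertex of $Q_j$ lying on a member of $\mathcal P$, say on $P$. Then $w$ is an internal vertex of $P$ other than the first. For each $v\in F(P)$, the path $P[v,w]$ followed by $Q_j[w,t_2]$ avoids all other members of $\mathcal P$. Thus $P$ is a leader.
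\end{proof}

\section{Proof of Theorem \ref{thm:44}}\label{sec:44}

The idea is to take a leader from each triple of paths of the same type. This gives sixteen pairs of fronts. We show that a connection in a given direction produces the linkage for all but at most four of these pairs.

\begin{proof}[\bf Proof of Theorem \ref{thm:44}]
Suppose that $(D,s_1,t_1,s_2,t_2)$ is not good. Let $P_1,\dots,P_4$ and $Q_1,\dots,Q_4$ be the given paths of types $1$ and $2$. For each $i\in[4]$, Lemma \ref{lem} provides
\[
\text{a leader $P_i^*$ of $\{P_k:k\ne i\}$}\qquad\text{and}\qquad\text{a leader $Q_i^*$ of $\{Q_k:k\neq i\}$.}
\]
The same path may be chosen for several indices. For paths $S,T$ of different types, write $S\leadsto T$ if some vertex of $F(S)$ equals or dominates some vertex of $F(T)$. Each front consists of the two ends of an arc, and $D$ is $2K_2$-free. Therefore
\begin{equation}\label{eq:either}
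Q_j^*\leadsto P_i^*\quad\text{or}\quad P_i^*\leadsto Q_j^*\qquad\text{for all } i,j\in[4].
\end{equation}

\begin{claim}\label{cl:one}
For each $j\in[4]$, at most one $i\in[4]$ satisfies $Q_j^*\leadsto P_i^*$.
\end{claim}

\begin{proof}
Each of the two vertices of $F(Q_j^*)$ lies on at most one of $P_1,\dots,P_4$. So two of these paths, $P_k$ and $P_l$, avoid $F(Q_j^*)$. By Lemma \ref{lem}(ii), we may name them so that $P_k$ is a leader of $\{P_k,P_l\}$.

Let $i\neq k$. There is $R\in\{P_k,P_l\}$ such that both vertices of $F(P_i^*)$ reach $t_2$ in $D-R$. Indeed, if $P_i^*=P_k$, take $R=P_l$. Otherwise take $R=P_k$, which is another member of the triple led by $P_i^*$. Moreover, $s_2$ reaches both vertices of $F(Q_j^*)$ in $D-R$, along $Q_j^*$. Hence $Q_j^*\leadsto P_i^*$ would give an $(s_2,t_2)$-walk in $D-R$, contrary to \eqref{eq:meet}. So only $i=k$ is possible.
\end{proof}

By Claim \ref{cl:one}, at most four pairs $(i,j)$ satisfy $Q_j^*\leadsto P_i^*$. By the symmetry between the two types, at most four satisfy $P_i^*\leadsto Q_j^*$. There are sixteen pairs, which contradicts \eqref{eq:either}.
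\end{proof}

This completes the proof of Corollary \ref{cor} and of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:34}}\label{sec:34}

Unlike Section \ref{sec:44}, this section follows the route of \cite[Section 3]{CBYZ}: the auxiliary path $P$ and the final pair of adjacent vertices are taken from there. The saving is that one claim, applied twice, replaces the four claims of that proof.

\begin{proof}[\bf Proof of Theorem \ref{thm:34}]
Suppose that $(D,s_1,t_1,s_2,t_2)$ is not good. Let $P_1,P_2,P_3$ and $Q_1,\dots,Q_4$ be the given paths. We may assume that each $P_i$ is a shortest $(s_1,t_1)$-path in the subdigraph induced by its vertices. For a path $R$ of type $1$, let $X(R)$ be the set of vertices that $s_2$ reaches in $D-R$, and let $Y(R)$ be the set of vertices that reach $t_2$ in $D-R$. By \eqref{eq:meet}, these sets are disjoint and no arc goes from $X(R)$ to $Y(R)$.

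\begin{claim}\label{cl:short}
Let $R$ be a path of type $1$, and let $s_1cd$ and $abt_1$ be paths in $D-\{s_2,t_2\}$ with $c,d\in Y(R)$ and $a,b\in X(R)$. Then $d\in V_2$ and $s_1cdabt_1$ is a path.
\end{claim}

\begin{proof}
As $V_1$ is independent, there are $u\in\{c,d\}\cap V_2$ and $v\in\{a,b\}\cap V_2$. They are adjacent, and $v$ cannot dominate $u$, so $u\to v$. This arc yields a path of type $1$ with all internal vertices in $\{c,d,a,b\}$. Lemma \ref{lem}(i) forces $u=d$ and $v=a$.
\end{proof}

Let $P_j=s_1cd\cdots t_1$ be a leader of $\{P_1,P_2,P_3\}$. Lemma \ref{lem}(ii), applied after reversing all arcs, also gives a member $P_i=s_1\cdots abt_1$ such that $a,b\in X(P_k)$ for all $k\ne i$. Choose a member $P'$ different from $P_i$ and $P_j$. Then $c,d\in Y(P')$ and $a,b\in X(P')$. By Claim \ref{cl:short}, $d\in V_2$ and $P=s_1cdabt_1$ is a path, and it is internally disjoint from $P'$. By \eqref{eq:meet}, each of $Q_1,\dots,Q_4$ contains exactly one vertex of $P$. Rename them $Q_a,Q_b,Q_c,Q_d$ accordingly.

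For $v\in\{a,b\}$ we have $v\notin Y(P')$, so $Q_v(v,t_2]$ contains an internal vertex $v^*$ of $P'$. This subpath avoids $P$, so $v^*\in Y(P)$. Likewise, for $v\in\{c,d\}$ the subpath $Q_v[s_2,v)$ contains an internal vertex $v^*$ of $P'$, and $v^*\in X(P)$. The vertices $a^*,b^*,c^*,d^*$ are distinct. Moving along $P'$, we see that its first two internal vertices $c',d'$ lie in $Y(P)$ and its last two internal vertices $a',b'$ lie in $X(P)$. Claim \ref{cl:short} with $R=P$, together with the minimality of $P'$, gives $d'\in V_2$ and $P'=s_1c'd'a'b't_1$. Hence
\[
\{c',d'\}=\{a^*,b^*\}\qquad\text{and}\qquad\{a',b'\}=\{c^*,d^*\}.
\]
The vertices $d,d'\in V_2$ are adjacent. If $d'\to d$, then $s_1c'd'dabt_1$ avoids $Q_c$. If $d\to d'$, then $s_1cdd'a'b't_1$ avoids whichever of $Q_a,Q_b$ contains $c'$. Both contradict \eqref{eq:meet}.
\end{proof}

\section{Remarks}\label{sec:remarks}

The proof of Theorem \ref{thm:44} uses $2K_2$-freeness only between the fronts of the eight given paths, so the rest of the digraph may be arbitrary. Also, it uses \eqref{eq:meet} only when one of the two walks is among the given paths. Thus, however the eight paths are chosen, one of them can serve unchanged as a path of the linkage, and eight reachability tests suffice to find it.

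Four paths of each type cannot be replaced by three of each type in Theorem \ref{thm:44}, by the split digraph constructed in \cite[Section 2]{CBYZ}. We do not know the answer in the intermediate case.

\begin{problem}
Does Theorem \ref{thm:34} extend to all $2K_2$-free digraphs?
\end{problem}

Chen, Bang-Jensen, Yan and Zhou \cite{CBYZ} asked whether the constant $6$ in Theorem \ref{thm:main} is optimal. Our proof does not decide this, and the same question arises for Corollary \ref{cor}.

\begin{problem}
Is every $5$-strong $2K_2$-free digraph $2$-linked?
\end{problem}

\begin{thebibliography}{9}

\bibitem{BJ} J. Bang-Jensen, On the 2-linkage problem for semicomplete digraphs, \emph{Ann. Discrete Math.} 41 (1988), 23--37.

\bibitem{BG} J. Bang-Jensen and G. Gutin, \emph{Digraphs: Theory, Algorithms and Applications}, 2nd ed., Springer, London, 2009.

\bibitem{BW} J. Bang-Jensen and Y. Wang, Strong arc decompositions of split digraphs, \emph{J. Graph Theory} (2025); arXiv:2309.06904.

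\bibitem{CBYZ} X. Chen, J. Bang-Jensen, J. Yan and J. Zhou, On the 2-linkage problem for split digraphs, arXiv:2603.07603 (2026).

\bibitem{FH} S. F\"oldes and P. L. Hammer, Split graphs, \emph{Congr. Numer.} 19 (1977), 311--315.

\bibitem{Menger} K. Menger, Zur allgemeinen Kurventheorie, \emph{Fund. Math.} 10 (1927), 96--115.

\bibitem{Seymour} P. D. Seymour, Disjoint paths in graphs, \emph{Discrete Math.} 29 (1980), 293--309.

\bibitem{Thomassen80} C. Thomassen, 2-linked graphs, \emph{European J. Combin.} 1 (1980), 371--378.

\bibitem{Thomassen91} C. Thomassen, Highly connected non-2-linked digraphs, \emph{Combinatorica} 11 (1991), 393--395.

\end{thebibliography}

\end{document}
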